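# Careful Synchronization Beyond $3^{n/3}$ with a Fixed Alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shortest carefully synchronizing word of a partial automaton (PFA) on $n$ states has length at most $3^{n/3+o(n)}$. A ternary counter with linearly many symbols reaches $\Omega(3^{n/3})$, while the published lower bounds for two and three symbols are $\Omega(2^{n/3})$ and $\Omega(4^{n/5})$.

We construct transitive PFAs on four symbols whose shortest carefully synchronizing words have length $\Omega(\sqrt n\,3^{n/3})$. The main ingredient is a counter that stays slow when $\Theta(\sqrt n)$ of its digits, in different blocks, are erased.

We also reach length $\Omega(3^{n/3})$ with transitive PFAs on two symbols that have a single undefined transition. For such PFAs the previous bound was $\Omega(2^{n/5})$, and the new base is optimal.

## 1. Introduction and Preliminaries

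A *partial finite automaton* (PFA) consists of a finite set $Q$ of states and a finite set of symbols, each acting as a partial map on $Q$. We write $qw$ for the state reached from $q$ by the word $w$, provided that all transitions on the way are defined. All maps are composed from left to right. A word is *complete* if it is defined on every state, and *carefully synchronizing* if it is complete and sends all states to the same state. A PFA is *transitive* if every state can be reached from every other one.

If a PFA $P$ has a carefully synchronizing word, let $\operatorname{car}(P)$ be the least length of such a word. Let $p(n)$ be the maximum of $\operatorname{car}(P)$ over PFAs on $n$ states. Without undefined transitions, Černý's conjecture [3] predicts that length $(n-1)^2$ always suffices. For PFAs, Rystsov [10] proved that $p(n)=3^{n/3+o(n)}$; see also [4]. Martyugin [7] gave the lower bound $\Omega(3^{n/3})$, using a number of symbols linear in $n$.

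For fixed alphabets, superpolynomial lower bounds are due to Martyugin [6, 9] and the first exponential ones to Vorel [12]. De Bondt, Don and Zantema [2] obtained $\Omega(2^{n/3}/n^{3/2})$ for two symbols and $\Omega(4^{n/5}/n)$ for three. Ryzhikov [11] removed the polynomial denominators. With only one undefined transition, a case studied in [8], the bounds of [2] are $\Omega(2^{n/5})$ for two symbols and $\Omega(3^{n/7})$ for three.

We prove two lower bounds, both for transitive PFAs and all large $n$.

- Two symbols and one undefined transition suffice for length $\Omega(3^{n/3})$ (Theorem 4). This raises all the bounds in the previous paragraph to the optimal base.
- Four symbols suffice for length $\Omega(\sqrt n\,3^{n/3})$ (Theorem 10). This exceeds Martyugin's bound for growing alphabets by a factor $\sqrt n$.

It is convenient to put *tokens* on states and let a word move them. Tokens that meet are merged, and a symbol may only be applied if it is defined on every occupied state. In the classical construction, presented for instance in [11], each of $n/3$ triples of states holds one token and represents a ternary digit. The counter has to run to its end before two tokens can merge. A merge leaves a triple without a token, a *hole*. A hole passes every test, so it can play any value and makes the next run three times faster.

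Our counter is divided into $\Theta(\sqrt n)$ blocks and keeps permuting the tokens within each block. It remains slow with one hole in each block, so it can be forced to run $\Theta(\sqrt n)$ times.

Section 2 gives a reduction of the alphabet, and Section 3 shows how a PFA can run a program. Section 4 treats a single undefined transition. Section 5 constructs the counter, and Section 6 uses it for the main result. Open questions are in Section 7.

## 2. Reduction to Few Symbols

The reduction to two symbols in [2] saves states by not copying those on which the symbols act alike. We use the same idea, but allow the symbols to differ there by powers of a permutation.

**Lemma 1.** *Let $P$ be a carefully synchronizing PFA whose state set $Q$ is partitioned into $Q_0$ and $Q_1\neq\emptyset$. Let its symbols be $s_{i,j}$ for $1\le i<k$ and $0\le j<J$, where $J\ge6$. Let $\rho$ be a permutation of $Q_0$ with $\rho^6=1$, and assume that*

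1. *$q\,s_{i,j}=(q\rho^j)\,s_{i,0}$ for all $q\in Q_0$, where both sides may be undefined;*
2. *$s_{1,j}$ is complete for $J-6\le j<J$.*

*Then for every $n\ge|Q_0|+J|Q_1|$ there is a carefully synchronizing PFA $P'$ with $n$ states and $k$ symbols such that $\operatorname{car}(P')\ge\operatorname{car}(P)$. If $P$ is transitive, then so is $P'$. If $k=2$ and $P$ has just one undefined transition, at a state of $Q_1$, then $P'$ has just one undefined transition.*

*Proof.* Put $s_{i,j}=s_{i,j-6}$ for $j\ge J$. Choose integers $J_q\ge J$ for $q\in Q_1$ with sum $n-|Q_0|$. The states of $P'$ are those of $Q_0$ and the pairs $(q,j)$ with $q\in Q_1$ and $0\le j<J_q$. We identify $(q,0)$ with $q$.

The symbols are $\mathsf a,\mathsf b_1,\dots,\mathsf b_{k-1}$. On $Q_0$, let $\mathsf a$ act as $\rho$ and $\mathsf b_i$ as $s_{i,0}$. On the other states, put
$$
(q,j)\,\mathsf a=\begin{cases}(q,j+1)&\text{if }j+1<J_q,\\ (q,j-5)&\text{otherwise,}\end{cases}
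\qquad (q,j)\,\mathsf b_i=q\,s_{i,j}.
$$
Then $\mathsf a^j\mathsf b_i$ acts on $Q$ as $s_{i,j}$ for every $j\ge0$. By the two assumptions, $\mathsf a^J\mathsf b_1$ is complete and maps all states into $Q$. So $P'$ is carefully synchronizing. Since every state is reachable from $Q$, transitivity is preserved too.

A carefully synchronizing word of $P'$ is a product of factors $\mathsf a^j\mathsf b_i$, followed by a power of $\mathsf a$. Powers of $\mathsf a$ are injective on $Q$. Hence the corresponding symbols $s_{i,j}$ form a carefully synchronizing word of $P$, and $\operatorname{car}(P')\ge\operatorname{car}(P)$.

Finally, $q\,s_{1,j}$ can only be undefined for $j<J-6$, so an undefined transition of this kind is not duplicated. ∎

## 3. PFAs That Run Programs

As in [2], we shift a cyclic string and rewrite it at one place. Here the rewriting is directed by a finite control.

A *cell* is a set of three states, which we call its *values* $0,1,2$ and add modulo 3. To *move* one cell to another means to map each value of the first to the same value of the second. The state set consists of

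- *tape cells* $T_i$ for $i\in\mathbb Z_m$, where $m\ge3$;
- a set $C$ of *control states*, with a start state $p_0$;
- in Section 6 only, some *row cells*.

We treat $C$ as one further, larger cell, and call $C$ and the tape cells the *main cells*.

Let $\rho$ move $T_i$ to $T_{-i}$, and let $\tau$ move $T_i$ to $T_{i-1}$. If there are row cells, then $\rho$ and $\tau$ also permute their states, mapping cells onto cells, with $\rho^6=1$.

For a partial map $g$ on $\{0,1,2\}$ and $j\in\mathbb Z_6$, a *step symbol* of type $(g,j)$ applies $g$ to the value in $T_0$ and then applies $\rho^j\tau$. So $T_0$ is the cell scanned by a head that rewrites it, turns around if $j$ is odd, and advances. We take three step symbols of every type with $g$ total. We also take one *test symbol*, of type $(g,0)$ with $g$ undefined on $1$ and fixing $0$ and $2$.

A *program* is a directed graph on $C$ in which every state is reachable from $p_0$. Its edges are labelled by symbols, and edges leaving the same state have different labels. Unless stated otherwise, a symbol acts on a control state by following the edge with that label. If there is no such edge, it sends the state to $p_0$. Thus a word that deviates from the program restarts it.

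One of the three symbols of each total type never occurs in a program. We call these symbols *blind*. Let $\mathsf o$ be the blind symbol with $g=0$ and $j=0$. Then $\mathsf o^m$ maps $C$ to $p_0$ and each tape cell to its value $0$. We add an *exchange symbol* $\mathsf e$, which maps $C$ to the value $0$ of $T_{-1}$, maps $T_0$ to $p_0$, and acts as $\tau$ elsewhere.

Suppose that every main cell holds one token. A program can branch by offering two symbols of the same type. It reads the scanned cell by guessing its value $v$, mapping $v$ to $0$ and the other values to $1$, stepping back and applying the test symbol. This is defined only if the guess was right. The program can then step back again and write any value.

Hence every nondeterministic Turing machine on a cyclic tape over $\{0,1,2\}$ can be written as a program whose size does not depend on $m$. Each step of the machine takes at least one symbol. We describe programs as such machines.

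Take $Q_1=C\cup T_0$. Every symbol above acts on $Q_0$ as some $\rho^j\tau$. Any fixed collection of such symbols can be listed as $s_{1,0},\dots,s_{1,J-1}$ as in Lemma 1, filling the gaps and the last six places with further blind symbols. Neither $J$ nor $|Q_1|$ depends on $m$, so Lemma 1 costs only $O(1)$ states.

**Lemma 2.** *There is a deterministic routine Wait which, started on any tape contents, takes at least $3^{m-1}$ steps and ends with $0$ in every tape cell.*

*Proof.* Write $1$ in the scanned cell and call it the origin. Then repeat the following round.

- Move right, changing $2$'s into $0$'s, up to the first other value, and increase that value by $1$.
- Move left, at least once, up to the first nonzero value. If it is $2$, erase it and stop.

The $m-1$ cells to the right of the origin form a ternary counter. Unless they all hold $2$, a round increments the counter and returns to the origin. If they all hold $2$, the round clears them, raises the origin to $2$, finds it again from the other side, and stops with a blank tape.

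So this procedure always clears the tape, and on a blank tape it takes $3^{m-1}$ rounds. Wait performs it twice. ∎

**Lemma 3.** *Let $W$ be a complete word that maps every cell into a cell and every main cell into a main cell. Suppose that $W$ maps two different main cells into the same cell, and that some power of $W$ maps all cells into main cells. Then the PFA is carefully synchronizing.*

*Proof.* On the main cells, $\mathsf o$ induces the $m$-cycle $\tau$, and $\mathsf e$ induces the transposition of $C$ and $T_0$ followed by $\tau$. So complete words induce all permutations of the main cells.

First bring all tokens into main cells. As long as two of these are occupied, move them to a pair that $W$ identifies and apply $W$. When one occupied cell is left, apply $\mathsf o^m$. ∎

## 4. PFAs with a Single Undefined Transition

**Theorem 4.** *For all large $n$ there is a transitive carefully synchronizing PFA with $n$ states, two symbols and exactly one undefined transition, whose shortest carefully synchronizing word has length $\Omega(3^{n/3})$.*

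*Proof.* We use no row cells. The program runs Wait and stops in a state $p_1$. Add a symbol $\mathsf f$ that acts as a blind symbol of type $(\mathrm{id},0)$, except that it sends $p_1$ to the value $0$ of $T_0$. The only undefined transition is that of the test symbol.

Let $V$ be the word that executes the program on the blank tape. Then Lemma 3 applies to $W=\mathsf o^mV\mathsf f$. Blind symbols and $\mathsf e$ lead from every state to $p_0$, and from $p_0$ to every tape state. The program leads from $p_0$ to every control state. So the PFA is transitive.

For the lower bound, put one token on $p_0$ and one in each tape cell, and apply a carefully synchronizing word. Every cell holds exactly one token until $\mathsf f$ is applied with a token on $p_1$, so this has to happen. After its last visit to $p_0$, that token has followed the program. By Lemma 2, this takes at least $3^{m-1}$ symbols.

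Now apply Lemma 1 with $k=2$ and $m=n/3-O(1)$. ∎

## 5. Counting with a Missing Digit

Let $L=2^\ell$ be large, and put $b=8L+1$ and $B=b+2$. We construct a counter on $2B$ ternary digits that takes nearly $3^{2B}$ steps, even if one of the first $B$ digits is a hole.

### 5.1. Coordinates That Cannot Be Changed

For $x=(x_0,\dots,x_{b-1})\in\{0,1,2\}^b$, the *$i$-line* through $x$ consists of the three vectors that agree with $x$ outside coordinate $i$.

The fibres of the following map are strong coverings in the sense of Lenstra and Seroussi [5], that is, they give strategies for Ebert's hat game with three colours. The use of the binary Hamming code in that game for more than two colours goes back to [5] and to Alon [1].

**Lemma 5.** *There is an explicit map $h\colon\{0,1,2\}^b\to\mathbb F_2^\ell$ with the following properties.*

1. *On every line, $h$ takes at most two values.*
2. *If $w\ne h(x)$, then there are two coordinates $i$ such that $h$ maps both other points of the $i$-line through $x$ to $w$.*

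*Proof.* For $\xi\in\mathbb F_3^4$, put $\alpha=\xi_1+\xi_3+\xi_4$ and $\beta=\xi_2+\xi_3-\xi_4$. Let $\theta(\xi)=0$ if $\alpha\beta=0$, and $\theta(\xi)=1$ otherwise. Varying the four coordinates of $\xi$ moves $(\alpha,\beta)$ along the four affine lines through it in $\mathbb F_3^2$. On one of these lines, both other points give the opposite value of $\theta$:

- for $(0,0)$, take the direction $(1,1)$;
- if exactly one of $\alpha,\beta$ is zero, vary that entry;
- if $\alpha\beta\ne0$, take the line through $(-\alpha,0)$ and $(0,-\beta)$.

So every $\xi$ has a coordinate of which both changes flip $\theta$.

Split the first $8L$ coordinates of $x$ into quadruples $x^{(1)},\dots,x^{(2L)}$. Let $w_1,\dots,w_{2L}$ list every vector of $\mathbb F_2^\ell$ twice, and put
$$h(x)=\sum_{k}\theta(x^{(k)})\,w_k .$$
Property 1 holds because a coordinate affects at most one term. For property 2, take a flipping coordinate in each of the two quadruples with $w_k=w+h(x)$. ∎

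### 5.2. The Counter

A *configuration* is a pair of strings in $\{0,1,2\}^B$. We call the first string *fragile* and the second *reliable*. The tokens of the fragile string carry labels $\lambda\in\{0,\dots,B-1\}$. In the next lemma, $\pi_u(\lambda)$ is the position of token $\lambda$ in configuration $u$, and $\phi(u,\lambda)$ measures the progress of the counter when that token is missing.

**Lemma 6.** *There are a linearly ordered set $U$ of configurations, even permutations $\pi_u$ of $\{0,\dots,B-1\}$ for $u\in U$, integers $\phi(u,\lambda)$, and an integer $M\ge(1-3/L)\,3^{2B}$ such that the following hold. Here $u^+$ denotes the successor of $u$.*

- **(a)** *If $\pi_u(\lambda)=\pi_{u'}(\lambda')=i$, and $u,u'$ differ at most in fragile digit $i$, then $\phi(u,\lambda)=\phi(u',\lambda')$.*
- **(b)** *We have $\phi(u^+,\lambda)\le\phi(u,\lambda)+1$ for $u\ne u_{\max}$, and $\phi(u_{\min},\lambda)\le\phi(u_{\max},\lambda)+1-M$.*
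- **(c)** *We have $|\phi(u_{\min},\lambda)-\phi(u_{\min},\lambda')|\le M/3$.*

*Membership in $U$, the order and the permutations $\pi_u$ are computable in space $O(L^2)$.*

*Proof.* **Configurations.** Let $R=\lfloor(3^B/L)^{1/2}\rfloor$. Write the fragile string as $(x,e)$ with $x\in\{0,1,2\}^b$ and $e\in\{0,1,2\}^2$. Let the reliable string, read as a number below $R^2L$, encode a triple $(y,z,w)$ with $0\le y,z<R$ and $w\in\mathbb F_2^\ell$. Define the integers
$$\sigma=y+\sum_i x_i,\qquad \nu=3^bz+\sum_i3^ix_i .$$
Let $U$ consist of the configurations with
$$2b\le\sigma<R\qquad\text{and}\qquad w\ne h(x).$$
Order $U$ lexicographically by $(\sigma,\nu,w,e)$. For every $\sigma$ in this range, all $\nu\in\{0,\dots,3^bR-1\}$ occur, because $0\le\sum_i x_i\le2b$.

**Positions.** The *home* of token $\lambda$ is the coordinate $i=(\sigma+\lambda)\bmod b$. The token *owns* its home if
$$2\le\lambda+x_i\le b+1 .$$
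For given $i$, this condition describes $b$ consecutive labels in $\{0,\dots,b+1\}$. So every coordinate has exactly one owner, and two tokens own nothing.

Let $i_1,i_2$ be the first two coordinates provided by Lemma 5 for $x$ and $w$. Define $\pi_u$ as follows.

- The two tokens that own nothing go to positions $i_1,i_2$, in increasing order.
- The owners of $i_1,i_2$ go to positions $b,b+1$, which are those of $e$, in the order that makes $\pi_u$ even.
- All other owners go to their homes.

Note that $\pi_u$ does not depend on $e$.

**Progress.** Let $i$ be the home of $\lambda$. Call a pair $(w',e')$ *counted* if $h$ does not take the value $w'$ on the $i$-line through $x$. There are at least $A=9(L-2)$ counted pairs, and all of them have $w'\ne h(x)$. Let $\chi$ be the number of counted pairs that strictly precede $(w,e)$. Put
$$
\psi=3^b(R-b)(\sigma+\lambda)+\nu+3^i\lambda,\qquad \phi(u,\lambda)=A\psi+\chi,
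$$
and
$$M=A\,3^b(R-b)(R-2b).$$
Since $R$ is exponential in $L$, we have $L(R-b)(R-2b)=(1-o(1/L))\,3^B$. Hence $M\ge(1-3/L)\,3^{2B}$ for large $L$.

**Proof of (a).** We may assume that $u\ne u'$.

First let $i\in\{b,b+1\}$. Then only $e$ differs, so $\lambda=\lambda'$ and $\psi$ is unchanged. The home of $\lambda$ is $i_1$ or $i_2$, and $h$ takes the value $w$ on the corresponding line. So no pair $(w,e')$ is counted, and $\chi$ is unchanged as well.

Now let $i<b$. Both $h(x)$ and $h(x')$ differ from $w$. So $i$ is not one of the two special coordinates of $u$, nor of $u'$. Hence $\lambda$ and $\lambda'$ are the owners of $i$ in these configurations. We have
$$\sigma-x_i=\sigma'-x_i',\qquad \sigma+\lambda\equiv i\equiv\sigma'+\lambda'\pmod b .$$
Thus $\lambda+x_i$ and $\lambda'+x_i'$ are congruent modulo $b$. Both lie in $\{2,\dots,b+1\}$, so they are equal. It follows that
$$\sigma+\lambda=\sigma'+\lambda',\qquad \nu+3^i\lambda=\nu'+3^i\lambda' ,$$
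so $\psi$ is unchanged. The number $\chi$ depends only on $(w,e)$ and the $i$-line through $x$, so it is unchanged too.

**Proof of (b).** Consider the passage from $u$ to $u^+$, or from $u_{\max}$ to $u_{\min}$, and write $\Delta$ for the resulting change in a quantity.

If $\sigma$ and $\nu$ stay the same, then so do $x$, the home and $\psi$. Any skipped pair has $w'=h(x)$ and is not counted. So $\Delta\phi=\Delta\chi\le1$.

Otherwise $(w,e)$ is the last pair with $w\ne h(x)$, and the new pair is the first one allowed for the new $x$. So $\chi$ drops from at least $A-1$ to $0$, and
$$\Delta\phi\le A(\Delta\psi-1)+1. \tag{1}$$
If $\sigma$ stays the same, then $\Delta\psi=\Delta\nu=1$ and we are done. If $\sigma$ changes, then $\Delta\nu=1-3^bR$. The term $3^i\lambda$ always lies between $0$ and $3^bb$. Therefore
$$
\Delta\psi\le3^b(R-b)\Delta\sigma+1-3^bR+3^bb=3^b(R-b)(\Delta\sigma-1)+1 .
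$$
For $u\ne u_{\max}$ we have $\Delta\sigma=1$, and (1) gives $\Delta\phi\le1$. For $u=u_{\max}$ we have $\Delta\sigma-1=-(R-2b)$, and (1) gives $\Delta\phi\le1-M$.

**Proof of (c).** At $u_{\min}$ we have $\chi=0$ for all $\lambda$. The values of $\psi$ differ by at most $3^b(R-b)(b+1)+3^bb$. So those of $\phi$ differ by $O(Mb/R)=o(M)$.

Finally, all definitions involve only arithmetic on $O(L)$ digits and tables of $B$ labels, which gives the space bound. ∎

## 6. Main Asymptotic Result

We now give the PFA of Section 3 a total of $2S$ rows of $B$ cells each, where $S=L/8$. For $1\le j\le S$, *block* $j$ consists of the fragile row $j$ and the reliable row $S+j$. Each block will hold a configuration from $U$.

### 6.1. Operations on the Rows

A word may interrupt the program at any time. To keep holes in different blocks, the program must therefore handle the rows individually without moving tokens between them.

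Number the cells of a row temporarily by $0,\dots,8L+2$. In every row, consider the cell permutations
$$
\begin{aligned}
\gamma&=(0\;1\;2)(4\;5\;6)\cdots(8L\;\;8L+1\;\;8L+2),\\
\delta&=(2\;3\;4)(6\;7\;8)\cdots(8L-2\;\;8L-1\;\;8L).
\end{aligned}
$$
Their product $\gamma\delta$ is the single cycle
$$0,1,3,4,5,7,\dots,8L,\,8L+1,\,8L+2,\,8L-2,\dots,6,2 .$$
Since $3\nmid B$, the permutation $c=(\gamma\delta)^3$ is a $B$-cycle too. It visits the $2L$ fixed points $3,7,\dots,8L-1$ of $\gamma$ consecutively. Renumber the cells by $\mathbb Z_B$, so that $c$ moves $i$ to $i+1$ and $\gamma$ fixes $0,\dots,2L-1$.

Define an involution $d$ that acts in row $j$, for $1\le j\le 2S$, as follows:

- it maps the value $v$ to $-v$ in cell $0$, and to $1-v$ in cell $1$;
- it swaps the cells $2,3$, and it swaps the cells $5j+2,5j+3$.

As $10S+3<2L$, it commutes with $\gamma$.

**Lemma 7.** *Every even permutation of the cells of one row, and the addition of $1$ to one row cell, can be written as a word in $\gamma,\delta,d$ that fixes all other row states. Such a word can be generated in space $O(L^2)$.*

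*Proof.* Fix a row $j$, and let $d'=c^{5j-1}d\,c^{1-5j}$. In row $j'$, this involution acts on the cells $1-5j,\dots,4-5j$ and swaps the cells $5(j'-j)+3$ and $5(j'-j)+4$. All cells involved in $d$ or $d'$ lie between $1-10S$ and $10S+3$, so reduction modulo $B$ causes no coincidences.

For $j'\ne j$, the supports of $d$ and $d'$ are disjoint. In row $j$, only the swaps $(2\;3)$ and $(3\;4)$ overlap. So $(dd')^2$ is a 3-cycle on the cells $2,3,4$ of row $j$ and fixes everything else. Conjugation by powers of $c$ gives the 3-cycles on any three consecutive cells. Sorting with these expresses every even permutation, within the stated space.

Next, let $\pi$ be the cycle $0\to1\to4\to0$ in row $j$, and put $d''=\pi^{-1}d\pi$. Then $dd''$ acts as $v\mapsto-v$ in cell $0$, as $v\mapsto v-1$ in cell $1$, and as $v\mapsto1-v$ in cell $4$ of that row. It fixes everything else. So $(dd'')^2$ just adds $1$ to cell $1$. Conjugation by powers of $c$ handles the other cells. ∎

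On the rows, let $\rho$ act as $\delta$ and let $\tau$ act as $\gamma d$. Note that $(\gamma d)^3=d$, $(\gamma d)^4=\gamma$ and $(\gamma d)^6=1$.

For ordinary steps, the program uses types $(g,j)$ with $j\in\{0,3\}$, so that each step applies $\gamma d$ to the rows. It keeps a count of its steps modulo $6$. When describing the program, we mean by the contents of the rows what they would be after completing this count to a multiple of $6$. Ordinary steps then leave the contents unchanged.

By altering the count, the program applies $\gamma$ or $d$. By walking until the count is $0$ and then taking a step with $j=4$, it applies $\delta$; afterwards it walks back. So it can perform all operations of Lemma 7. The symbols $\mathsf r$ and $\mathsf t$ below are likewise applied only when the count is $0$.

### 6.2. Construction of the PFA on Four Symbols

List the row cells as $D_1,\dots,D_K$, where $K=2SB$. The list starts with cell $0$ of rows $1,\dots,S$, continues with cell $1$ of rows $1,\dots,S$, and so on. The cells of the reliable rows come last. The program will stop in a control state $p_1$. We add three symbols to those of Section 3.

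- The symbol $\mathsf r$ changes the value $1$ into $2$ in every row cell and fixes all other row and tape states.
- The symbol $\mathsf t$ fixes the tape. In each row cell it fixes the value $0$ and is undefined on the value $2$. It sends the value $1$ of $D_i$ to the value $1$ of $D_{i+1}$, and that of $D_K$ to $p_0$. On $C$, it follows the edges labelled $\mathsf t$, sends $p_1$ to the value $0$ of $T_0$, and is undefined otherwise.
- The symbol $\mathsf g$ is undefined on $T_0$, maps $C$ to the value $0$ of $D_1$, and acts as $\tau$ elsewhere. It only serves to make the PFA transitive.

For Lemma 1, we list $\mathsf g$ among the $s_{1,j}$ and put $s_{2,0}=\mathsf r$ and $s_{3,0}=\mathsf t$. For $j>0$, we add *padding symbols* $s_{2,j}$ and $s_{3,j}$, which are undefined on $Q_1$ and act on $Q_0$ as that lemma requires. The resulting PFA is called $P$.

The program is as follows.

1. Run Wait. Apply $\mathsf r$, add $2$ to every row cell, apply $\mathsf r$, and add $1$ to every row cell. This sets all row cells to $0$. Add $u_{\min}$ to every block.
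2. Run Wait. Guess $u_1,\dots,u_S\in U$ and subtract $u_j$ from block $j$, digit by digit. Apply $\mathsf r$ and then $\mathsf t$.
3. Compute the next tuple $(u_1',\dots,u_S')$: the initial entries equal to $u_{\max}$ become $u_{\min}$, the following entry, if there is one, becomes its successor, and the rest stay. In every fragile row $j$, move cell $\pi_{u_j}(\lambda)$ to cell $\pi_{u_j'}(\lambda)$ for all $\lambda$.
4. If some $u_j$ differs from $u_{\max}$, add $u_j'$ to block $j$ for all $j$ and go to step 2. Otherwise add $1$ to every row cell, complete the step count to a multiple of $6$, and stop in $p_1$.

In step 2, the symbol $\mathsf t$ is defined exactly if the guess is right in every occupied row cell. It then moves no row token, since $\mathsf r$ has removed the value $1$.

After each Wait, the blank tape serves as workspace. The computations need $O(L^2)$ cells. We fix a sufficiently large constant $\kappa$ and assume that
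$$\kappa L^2/4\le m<4\kappa L^2/3. \tag{2}$$
Then the workspace suffices. Moreover, $m$ determines $L$ up to two consecutive powers of $2$. We build the parity of $\ell$ into the program, which then finds $L$ by measuring the blank tape. So only two different programs occur, and $|C|=O(1)$.

**Lemma 8.** *The PFA $P$ is carefully synchronizing and transitive.*

*Proof.* Let $V$ be the word that executes the program from the blank tape with all guesses right, and put $W=\mathsf o^{6m}V\mathsf t$.

The word $\mathsf o^{6m}$ reduces every main cell to one state and fixes the rows. Step 1 is defined on all row states and reduces every row cell to one state. So $W$ is complete. The cell permutations of step 3 multiply to the identity, because the tuple returns to $(u_{\min},\dots,u_{\min})$. Hence $W$ maps $D_i$ into $D_{i+1}$, maps $D_K$ into $C$, maps $C$ into $T_0$, and permutes the tape cells. So Lemma 3 applies.

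The states of the main cells are mutually reachable, as in Theorem 4. On the rows, the blind symbols generate $\gamma,\delta,d$, so by Lemma 7 they connect the three values of each cell. Finally, $\mathsf g$ leads from $p_0$ to $D_1$, and $\mathsf t$ leads along the list back to $p_0$. ∎

### 6.3. Asymptotic Lower Bound for PFAs on Four Symbols

A *run* is a passage of the control token from $p_0$ to $p_1$ along the edges of the program.

**Lemma 9.** *Suppose that every cell holds one token, except for at most one hole in each fragile row. Then every run has length at least $\frac12M^S\,3^{m-1}$.*

*Proof.* In every fragile row, mark the hole if there is one, and an arbitrary cell otherwise. Marks move along with their cells. Whenever step 2 has been passed with the guess $(u_1,\dots,u_S)$, let $\lambda_j$ be such that $\pi_{u_j}(\lambda_j)$ is the marked cell of row $j$. Put
$$\Phi=\sum_{j=1}^SM^{j-1}\phi(u_j,\lambda_j).$$

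We show that $\Phi$ grows by at most $1$ from one pass to the next. Steps 3 and 4 move the mark of row $j$ to $\pi_{u_j'}(\lambda_j)$ and write $u_j'$ in block $j$. The next guess agrees with $u_j'$ outside the marked cell. So by Lemma 6(a), the next value of $\Phi$ is $\sum_jM^{j-1}\phi(u_j',\lambda_j)$. If $k$ is the first index with $u_k\ne u_{\max}$, then Lemma 6(b) bounds the increase by
$$M^{k-1}+(1-M)\sum_{j<k}M^{j-1}=1 .$$

At the first pass, each guess agrees with $u_{\min}$ outside the marked cell. So $\phi(u_j,\lambda_j)=\phi(u_{\min},\lambda)$ for some $\lambda$, by (a). At the last pass, $u_j=u_{\max}$, so $\phi(u_j,\lambda_j)\ge\phi(u_{\min},\lambda_j)+M-1$, by (b). By (c), each term $\phi(u_j,\lambda_j)$ has therefore grown by at least $2M/3-1\ge M/2$.

Thus $\Phi$ grows by at least $M^S/2$, and step 2 is passed at least that often. Each pass contains a Wait, so Lemma 2 completes the proof. ∎

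**Theorem 10.** *For all large $n$ there is a transitive carefully synchronizing PFA with $n$ states and four symbols, whose shortest carefully synchronizing word has length*
$$\Omega\big(\sqrt n\;3^{n/3}\big).$$

*Proof.* Put one token on $p_0$ and one in every other cell of $P$, and apply a carefully synchronizing word. Call an application of $\mathsf t$ with a token on $p_1$ a *shift*. We claim that for $0\le k\le S$, after $k$ shifts and before the next one, rows $1,\dots,k$ have one hole each and all other cells hold exactly one token.

This property is preserved by every symbol that is not a shift. Indeed, $\mathsf g$ and the padding symbols cannot be applied, because $T_0$ is occupied. The symbol $\mathsf t$ can only be applied in step 2, where it moves no row token. Every other symbol maps distinct cells into distinct cells, main cells into main cells, and each row into itself.

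A shift comes directly after a run. At that moment, all row tokens have the value $1$, by steps 2 to 4. So they all advance in the list $D_1,\dots,D_K$. If $k<S$ shifts have occurred before, then the holes move to rows $2,\dots,k+1$, and $D_1$ becomes a hole in row $1$. The control token joins $T_0$, and the token of $D_K$ replaces it. For the count of tokens, we stop following the former control token at this point; the word must still merge the tokens that we do follow. This proves the claim.

The word must therefore contain at least $S$ shifts. The runs before the first $S$ shifts are disjoint, and Lemma 9 applies to each of them. Since $(1-3/L)^{S}\ge1-3S/L=5/8$, we obtain
$$\operatorname{car}(P)\ge\frac S2\,M^S\,3^{m-1}\ge\frac{5}{48}\,S\;3^{m+2SB}. \tag{3}$$

Given $n$, let $L$ be the largest power of $2$ with $\kappa L^2\le n$. Then $S=\Theta(\sqrt n)$. Choose $m$ maximal such that $|Q_0|+J|Q_1|\le n$, so that
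$$m+2SB=n/3-O(1).$$
Since $2SB\le3L^2$ and $\kappa$ is large, we have $n/4\le m\le n/3$ for large $n$, which gives (2). The theorem now follows from (3), Lemma 8, and Lemma 1 with $k=4$. ∎

## 7. Conclusions

Two symbols and one undefined transition already give the largest possible exponential growth rate for careful synchronization. With four symbols, the length can exceed $3^{n/3}$ by a factor of order $\sqrt n$. The largest exponent of a primitive set of nonnegative $n\times n$ matrices is $\Theta(p(n))$ by [4], so it is $\Omega(\sqrt n\,3^{n/3})$ as well.

We have not determined the exact order of $p(n)$. A block of $\Theta(L)$ digits in Lemma 6 loses a fraction $\Theta(1/L)$ of its running time. This limits the construction to $O(L)$ blocks, and hence to the factor $\sqrt n$. We do not know whether a linear number of merges can each be forced to cost $\Omega(3^{n/3})$ steps. We also leave open whether the factor $\sqrt n$ can be reached with two or three symbols.

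## References

1. N. Alon, Problems and results in extremal combinatorics II, *Discrete Math.* **308** (2008) 4460–4472.
2. M. de Bondt, H. Don and H. Zantema, Lower bounds for synchronizing word lengths in partial automata, *Int. J. Found. Comput. Sci.* **30** (2019) 29–60; arXiv:1801.10436.
3. J. Černý, Poznámka k homogénnym experimentom s konečnými automatmi, *Mat.-fyz. časopis SAV* **14** (1964) 208–216.
4. B. Gerencsér, V. V. Gusev and R. M. Jungers, Primitive sets of nonnegative matrices and synchronizing automata, *SIAM J. Matrix Anal. Appl.* **39** (2018) 83–98.
5. H. W. Lenstra and G. Seroussi, On hats and other covers, arXiv:cs/0509045 (2005).
6. P. V. Martyugin, Lower bounds for the length of the shortest carefully synchronizing words for two- and three-letter partial automata, *Diskretn. Anal. Issled. Oper.* **15**(4) (2008) 44–56.
7. P. V. Martyugin, A lower bound for the length of the shortest carefully synchronizing words, *Russian Math.* **54**(1) (2010) 46–54.
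8. P. V. Martyugin, Synchronization of automata with one undefined or ambiguous transition, *Implementation and Application of Automata* (Springer, 2012) 278–288.
9. P. V. Martyugin, Careful synchronization of partial automata with restricted alphabets, *Computer Science – Theory and Applications* (Springer, 2013) 76–87.
10. I. K. Rystsov, Asymptotic estimate of the length of a diagnostic word for a finite automaton, *Cybernetics* **16** (1980) 194–198.
11. A. Ryzhikov, Careful synchronisation and the diameter of transformation semigroups with few generators, arXiv:2506.13962 (2025).
12. V. Vorel, Subset synchronization and careful synchronization of binary finite automata, *Int. J. Found. Comput. Sci.* **27** (2016) 557–578.
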